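# Loop Amplitudes of the Extended Massive Ambitwistor String: Little Group Moduli and UV Falloff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunz [1] argued that the one-loop integrand of the extended massive ambitwistor string falls off as $\Lambda^{-6}$ at large loop momentum, and conjectured $\Lambda^{-8}$. This article proves, at all multiplicities and for generic kinematics, a falloff of at least $\Lambda^{-12}$. The same proof gives $\Lambda^{-8}$ for the original massive ambitwistor string. The polarized scattering equations are also extended to every genus by including the moduli of the little group bundle. They are shown to be equivalent to the loop-level scattering equations, with the same measure. The resulting correlators are modular forms, independent of the spin structure and of the positions of the picture changing operators.

## 1 Introduction

In [2] Kunz extended the massive ambitwistor string of Albonico, Geyer and Mason [3, 4], which builds on the polarized scattering equations [5, 6]. In [1] he gave loop amplitudes for the extension and argued that they are modular invariant and UV-finite at one loop. Three questions stayed open. The first is whether the falloff $\Lambda^{-6}$ improves to $\Lambda^{-8}$. The second is a direct proof that the amplitudes do not depend on the picture changing operators (PCOs), in particular on odd spin structures. The third is how the moduli are fixed in the original model, where [1] finds too few conditions for genus $g>3$. The present article addresses all three.

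The closest earlier results are the following. The equivalence of the polarized and ordinary scattering equations, measures included, was proved at genus zero in [7]. Loop-level scattering equations in vector form go back to [8], and their PCO dependence at genus two was studied in [9]. Spinorial loop formulae have been obtained by gluing tree amplitudes [4, 10]. For conventional maximal supergravity the absence of one-loop triangles is known [11]. Its scaling on the nodal sphere was analyzed in [12], where the collision of the two loop punctures and the scaling of the measure were found. These UV results do not cover the extended model.

The material is arranged in the following way.

Section 2 recalls the tree amplitudes and formulates the polarized equations on a rank two bundle over a surface of any genus.

Section 3 proves that their measure equals the loop-level ambitwistor measure.

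Subsections 4.1 and 4.2 evaluate the correlators and establish PCO independence and modular invariance.

Subsection 4.3 extends the vanishing of the partition function to amplitudes with up to three particles, for the original model.

Subsection 4.4 proves the UV falloff. It uses only section 2, the genus zero result of [7] and appendix A.

Section 5 lists the results and what remains open.

Appendix A controls all solutions of the scattering equations at large loop momentum.

## 2 Polarized Scattering Equations Revisited

A six-dimensional vector is a skew matrix $k_{AB}$ with $A,B=1,\dots,4$. A null momentum is written $k_i=\epsilon_i\wedge\xi_i$, where $\epsilon_{iA}$ is the polarization spinor and $\xi_{iA}$ is the other little group component of the momentum spinor. The corresponding components of the supermomenta are $q_{iI}$ and $\chi_{iI}$, with $I=1,\dots,N$.

Put $[xy]=\Omega^{AB}x_Ay_B$ and $(qq')=\Omega^{IJ}q_Iq'_J$, with $\Omega^{AB}$ skew and $\Omega^{IJ}$ symmetric. Massive four-dimensional kinematics is the five-dimensional condition $[\epsilon_i\xi_i]=0$. The external states of [1] also obey $(q_i\chi_i)=0$.

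After its normalization is solved, the spinor $v_r$ of [1] reduces to one number, and the tree-level equations read

$$
\lambda_A=\sum_s\frac{u_s\,\epsilon_{sA}}{\sigma-\sigma_s},\qquad
\sum_{s\ne r}U_{rs}\,\epsilon_s=\xi_r+v_r\epsilon_r,\qquad
U_{rs}=\frac{\langle u_ru_s\rangle}{\sigma_{rs}}. \tag{2.1}
$$

The fields $\eta_I$ have the same form as $\lambda_A$, with $q_{sI}$ in place of $\epsilon_{sA}$. The tree amplitude of [1] is

$$
\int d\mu^{\rm pol}\,{\det}'H\,{\det}'G\,\prod_r\prod_{I=1}^N\Delta_{rI},\qquad
\Delta_r=\sum_{s\ne r}U_{rs}q_s-v_rq_r-\chi_r. \tag{2.2}
$$

Here $H_{rs}=[\epsilon_r\epsilon_s]/\sigma_{rs}$ and $G_{rs}=H_{rs}+(q_rq_s)/\sigma_{rs}$. For $X=H,G$ and a reference spinor $\hat u$,

$$
X_{rr}=-\sum_{s\ne r}\frac{\langle\hat u u_s\rangle}{\langle\hat u u_r\rangle}X_{rs},\qquad
{\det}'X=\frac{\det X^{[rs]}_{[rs]}}{\langle u_ru_s\rangle^2}. \tag{2.3}
$$

The *extended model* has $N=8$. The *original model*, with unbroken supersymmetry, has $N=4$ and $H$ in place of $G$.

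At higher genus the action of [2] is used. It has one gauged $SL(2,\mathbb C)$, and six extra free dimensions complete its central charge. The auxiliary sector that replaces them in [1] changes neither (2.2) nor the integrand of subsection 4.4.

Let $\Sigma$ have genus $g$, canonical bundle $K$ and punctures $D=\sigma_1+\dots+\sigma_n$, and put $M=K(D)$. Every spinor field is a little group doublet. It is therefore a section of $W=E\otimes K^{1/2}$, where $E$ is an $SL(2,\mathbb C)$ bundle. In [1] $E$ is taken to be trivial. For $g\ge1$ it has moduli, so $W$ must range over all rank two bundles with an isomorphism $\langle\,,\rangle:\wedge^2W\to K$.

A *polarized solution* consists of such a bundle and four sections $\lambda_A$ that are holomorphic away from $D$. In a coordinate $z$ and a unimodular frame at $\sigma_i$ they satisfy

$$
\lambda_A=\frac{u_i\,\epsilon_{iA}}{z}+\lambda^{(i)}_A+O(z),\qquad
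\langle u_i\lambda_A^{(i)}\rangle=\xi_{iA}+v_i\epsilon_{iA}. \tag{2.4}
$$

A change of frame or coordinate is absorbed by $u_i$ and $v_i$. Likewise $\Delta_i=\langle u_i\eta^{(i)}\rangle-\chi_i-v_iq_i$.

A *vector solution* is a section $P\in H^0(M)\otimes\wedge^2\mathbb C^4$ with residues $k_i$ and $P^2=0$. Its $a$-periods are the loop momenta. A solution is called *regular* if $P$, respectively $\langle\lambda_A\lambda_B\rangle$, has no zero as a section of $M\otimes\wedge^2\mathbb C^4$.

**Correspondence:** *At every genus, $P_{AB}=\langle\lambda_A\lambda_B\rangle$ is a bijection from regular polarized solutions, up to isomorphism, to regular vector solutions.*

By (2.4), $P$ has no double poles and its residues are $\epsilon_i\wedge\xi_i$. It is null because it is decomposable.

Conversely, the planes of a regular $P$ form a rank two subbundle $V^*\subset\mathcal O^4$. The four coordinate functions restrict to sections $\lambda_A$ that generate the dual bundle $V$, and $\lambda_A\wedge\lambda_B\mapsto P_{AB}$ identifies $\wedge^2V$ with $M$. The fibre $V^*_{\sigma_i}$ has the basis $\epsilon_i,\xi_i$. Define

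$$
W=\{s\in V:\ \epsilon_i(s(\sigma_i))=0\ \text{for all } i\}. \tag{2.5}
$$

Then $\wedge^2W=K$. As a section of $W$, $\lambda_A$ has a polar part $u_i\epsilon_{iA}/z$. The residue condition on $P$ reads $\epsilon_i\wedge(\langle u_i\lambda^{(i)}\rangle-\xi_i)=0$, which determines $v_i$.

For uniqueness, start from a regular polarized solution and enlarge $W$ by the sections $u_i/z$. The result has determinant $M$ and is generated by the $\lambda_A$. So it is $V$, and $W$ is given by (2.5). Both constructions work in families. ∎

**Generic polarizations:** *If $\wedge^2V=K(D)$ and $H^0(V(-D))=0$, then the bundle (2.5) has $H^0(W)=0$ for generic $\epsilon_i\in V^*_{\sigma_i}$.*

Serre duality and Riemann–Roch give

$$
h^0(V(-D))=h^1(V)=h^0(V)-n. \tag{2.6}
$$

So $H^0(V)$ embeds as an $n$-dimensional subspace of $\bigoplus_iV_{\sigma_i}=\mathbb C^{2n}$. By the residue theorem this subspace is Lagrangian. At genus zero it is the Lagrangian of Schwarz and Wen [13]. Every Lagrangian subspace is transverse to one of the $2^n$ coordinate Lagrangians [14, §41]. Hence $H^0(W)=0$ for one choice of the $\epsilon_i$, and therefore for a generic choice. ∎

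Regular solutions exist on every surface when $n\ge4$. Take $V=M_1\oplus M_2$, with $M_1$ a general line bundle of degree $g+1$ and $M_2=M\otimes M_1^{-1}$. Both summands are general of degree at least $g+1$, so they have no base points and no $H^1$. Let $\lambda_1,\lambda_2$ generate $M_1$ and let $\lambda_3,\lambda_4$ generate $M_2$. This is a four-dimensional solution with $H^1(V)=0$.

For helicity eigenstates this example has $W=M_1(-D_1)\oplus M_2(-D_2)$ with $D_1+D_2=D$. When $g\ge1$ this is not $K^{1/2}\oplus K^{1/2}$, so a trivial little group bundle misses solutions.

## 3 Loop Measure

### 3.1 Preliminaries

For a sheaf $F$ let $\mathsf d(F)=\det H^0(F)\otimes\det H^1(F)^*$. This line is multiplicative in exact sequences, is compatible with families [15], and is invariant under Serre duality.

Write $\mathsf h=\mathsf d(K)=\mathsf d(\mathcal O)$ and $\psi=\bigotimes_iK_{\sigma_i}$. A section of $\mathsf h^k\psi$ is a modular form of weight $k$ and a one-form in each puncture. Mumford's isomorphism [16] gives $\mathsf d(K^2)=\mathsf h^{13}$, hence $\mathsf d(K^2(D))=\mathsf h^{13}\psi$.

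The chiral determinant of $W$ is the canonical element $\Theta\in\mathsf d(W)^{-1}$. It vanishes exactly when $H^0(W)\ne0$.

On the stack of $SL(2,\mathbb C)$ bundles over a fixed surface, regular functions are constant. The determinant line of the adjoint bundle is the fourth power of that of the fundamental bundle [17]. There is therefore an isomorphism, unique up to scale,

$$
\mathsf d(\mathrm{End}_0W)\cong\mathsf d(W)^4\otimes\mathsf h^7. \tag{3.1}
$$

It expresses the cancellation of the little group anomaly in the bosonic sector. Its scale is fixed at $W=\mathcal O\oplus K$, where Mumford's isomorphism identifies both sides with $\mathsf h^{15}$.

### 3.2 Comparison of the Measures

The two measures are

$$
d\mu^{\rm pol}_{g,n}=d^{3g-3+n}m\;\frac{dW}{\Theta^4}\prod_i d^2u_i\,dv_i\;\bar\delta^4\big(\langle u_i\lambda^{(i)}\rangle-\xi_i-v_i\epsilon_i\big), \tag{3.2}
$$

$$
d\mu^{\rm vec}_{g,n}=\delta^6\Big(\sum_i k_i\Big)\,d^{6g}\ell\;d^{3g-3+n}m\prod_\alpha\bar\delta\big((\mu_\alpha,P^2)\big). \tag{3.3}
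$$

Here $\mu_\alpha$ are the Beltrami differentials of the moduli $m$. The factor $dW/\Theta^4$ is the volume form on bundles defined by (3.1), divided by the volume of the automorphism group.

The precise meaning is as follows. Linearizing the gauge symmetries, fields and constraints at a solution gives a complex. Where the constraints are transverse, the dual of its determinant is the line of volume forms on the space of solutions. This identification is the usual product of Faddeev–Popov and delta function Jacobians. The external data may vary and contribute the same factor to both measures. The two lines are

$$
\mathsf d(K^2(D))\,\mathsf d(\mathrm{End}_0W)\,\mathsf d(W)^{-4}\,\psi
\qquad\text{and}\qquad
\mathsf d(K^2(D))^2\,\mathsf d(K)^{-6},
$$

where the factor $\psi$ comes from $u_i\in(W\otimes K^{-1})_{\sigma_i}$. By subsection 3.1 both equal $\mathsf h^{20}\psi^2$. Each measure thus turns a section of $\mathsf h^{20}\psi^2$ into a volume form.

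**Equality of measures:** *For $g\ge1$ and $n\ge2$, on regular solutions,*

$$
d\mu^{\rm pol}_{g,n}=c_{g,n}\,d\mu^{\rm vec}_{g,n}, \tag{3.4}
$$

*where $c_{g,n}\neq0$ depends only on $g$ and $n$.*

The moduli $m$ enter both measures identically, so the linearizations can be compared at fixed $(\Sigma,D)$.

A gauge parameter $g_0+g_1z+\dots$ acts at a puncture by $\delta u=g_0u$ and, when $g_0u=0$, by $\delta v=\langle u,g_1u\rangle$. It can produce any $(\delta u,\delta v)$, and the parameters that produce zero form the sheaf $\mathrm{End}_0V(-D)$. At fixed $(u,v)$, the linearization of (2.4) maps $W^4$ onto $\mathbb C^{4n}$ with kernel $V(-D)^4$. The polarized complex therefore reduces to $\mathrm{End}_0V(-D)\to V(-D)^4$. The vector complex is $K^{\oplus 6}\to K^2(D)$.

The two complexes are joined by the sequence

$$
0\to\mathrm{End}_0V(-D)\to V(-D)^{\oplus4}\to K^{\oplus6}\to K^2(D)\to0. \tag{3.5}
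$$

It is exact on each fibre, because the $2\times4$ matrices of rank two, modulo $SL(2,\mathbb C)$, form the null cone without its vertex. So the two volume lines are canonically isomorphic at every regular solution, transverse or not. The ratio $R=d\mu^{\rm pol}/d\mu^{\rm vec}$ is thus a regular function without zeros on every algebraic family of regular solutions on $(\Sigma,D)$.

It remains to show that $R$ is constant. This takes four steps.

1. The groups $SL(2,\mathbb C)$ and $SL(4,\mathbb C)$ carry no nonconstant regular functions without zeros. Hence $R$ does not depend on the unimodular bases $(\epsilon_i,\xi_i)$ of $V^*_{\sigma_i}$, and it is Lorentz invariant.

2. The vectors $c\in\mathbb C^4$ for which $c^A\lambda_A\in H^0(V)$ has a zero form a set of dimension at most three. So $\lambda_1$ may be assumed to have no zero, and $V$ is an extension of $M$ by $\mathcal O$. In local splittings, $\lambda_1=(1,0)$ and $\lambda_j=(f_j,s_j)$, where $s_2,s_3,s_4\in H^0(M)$ have no common zero. Multiply the extension cocycle and all $f_j$ by $x\in\mathbb C$. This gives a regular solution for every $x$. Then $R$ is a polynomial in $x$ without zeros, so it equals its value at $x=0$.

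3. At $x=0$ one has $V=\mathcal O\oplus M$, and $R$ is a function of $(s_2,s_3,s_4)$. Since $\deg M\ge2g$, the bundle $M$ has no base points. The triples with a common zero therefore have codimension at least two. So $R$ and $1/R$ extend to polynomials on $H^0(M)^3$, and $R$ is constant there.

4. Choose the $\epsilon_i$ so that $W=\mathcal O\oplus K$. There (3.1) is Mumford's isomorphism, so $R$ is an algebraic map $\mathcal M_{g,n}\to\mathbb C^*$. If it were nonconstant, $d\log R$ would be a nonzero cohomology class. But $H^1(\mathcal M_{g,n},\mathbb Q)=0$ for $g\ge1$ [18]. ∎

The geometry behind (3.5) also underlies the duality between two-dimensional $(0,2)$ $SU(2)$ gauge theory with four doublets and a Pfaffian Landau–Ginzburg model [19]. Equation (3.4) is a higher-genus chiral analogue of that duality.

In summary, the loop momenta are carried by the moduli of $\Sigma$ and $W$ together with the $u_i$ and $v_i$. At fixed loop momenta there are exactly $3g-3+n$ conditions on $\mathcal M_{g,n}$. The shortage of conditions found in appendix B of [1] does not arise at any genus.

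## 4 Loop Amplitudes

### 4.1 Picture Changing Operators

Consider a regular solution with $H^0(W)=0$, and hence $H^1(W)=0$. Let it satisfy the constraints of the model,

$$
\Omega^{AB}\langle\lambda_A\lambda_B\rangle=0,\qquad \Omega^{IJ}\langle\eta_I\eta_J\rangle=0. \tag{4.1}
$$

The second constraint is present only in the extended model. The tensors $\Omega^{AB}\lambda_A\otimes\lambda_B$ and $\Omega^{IJ}\eta_I\otimes\eta_J$ are skew, so (4.1) makes them vanish. In particular $V^*\subset\mathcal O^4$ is Lagrangian, and there is an exact sequence

$$
0\to V^*\otimes W\to W^{\oplus4}\to V\otimes W\to0. \tag{4.2}
$$

The four superghosts of a $\rho$ system form an endomorphism $\gamma$ of $W$. Regularity of $\delta\rho_A=\gamma\lambda_A$ at a fixed vertex operator requires $\gamma u_i=0$, so $\gamma$ is a section of $V^*\otimes W$. By (4.2) this bundle has no sections. It therefore needs $h^1=4g-4+2n$ PCOs.

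A PCO is specified by a polar part $\gamma$ of $V^*\otimes W$ at a point. As in [1], only its matter current $\mathrm{Res}\,\Omega^{AB}\langle\gamma\lambda_A,\rho_B\rangle$ is kept. Let $\rho_A[\gamma]$ be the unique meromorphic section of $W$ with the same polar part as $\gamma\lambda_A$. The Wick contraction of two currents is

$$
A(\gamma',\gamma)=\mathrm{Res}\;\Omega^{AB}\big\langle\gamma'\lambda_A,\ \rho_B[\gamma]\big\rangle, \tag{4.3}
$$

with the residue taken on the support of $\gamma'$. For the $(\rho_2,\tau)$ system one adds the same expression built from $\eta_I$. Call the sum $\tilde A$.

**PCO independence:** *The forms $A$ and $\tilde A$ descend to nondegenerate skew forms on $H^1(V^*\otimes W)$. The correlators therefore do not depend on the PCOs, pointwise on the space of solutions.*

Put $\beta[\gamma]=\Omega^{AB}\lambda_A\otimes\rho_B[\gamma]$. Its polar part is $\Omega^{AB}\lambda_A\otimes\gamma\lambda_B=0$, so $\beta[\gamma]\in H^0(V\otimes W)$. Formula (4.3) is the Serre pairing of $\gamma'$ with $\beta[\gamma]$, so it depends only on the class of $\gamma'$. If $\gamma$ comes from a global meromorphic section, then $\rho_A[\gamma]=\gamma\lambda_A$ and $\beta[\gamma]=0$. So (4.3) also depends only on the class of $\gamma$.

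Now choose representatives with disjoint supports. The residue theorem for the one-form $\Omega^{AB}\langle\rho_A[\gamma']\,\rho_B[\gamma]\rangle$ gives $A(\gamma',\gamma)+A(\gamma,\gamma')=0$.

If $\beta[\gamma]=0$, then (4.2) gives $\rho_A[\gamma]=\gamma''\lambda_A$ for a global meromorphic $\gamma''$. This section has the polar parts of $\gamma$, so the class of $\gamma$ vanishes. Hence $A$ is nondegenerate. The $\eta$ term descends and is skew for the same reasons, and it is nilpotent. So $\tilde A$ is nondegenerate too.

For PCOs $\gamma_\alpha$, the matter fields give $\mathrm{Pf}\,A(\gamma_\alpha,\gamma_\beta)$. The superghosts give the inverse determinant of the classes $[\gamma_\alpha]$ in $H^1$. The product is the basis-independent element $\mathrm{Pf}A\in\mathsf d(V^*\otimes W)$, and likewise for $\tilde A$. ∎

### 4.2 Modular Invariance

Each $\rho$ system has partition function $\Theta^2$. In the extended model the $\eta$ fields give $\Theta^8$ and the $\tau$ fields give $\Theta^{-4}$. In the original model the $\eta$ fields give $\Theta^4$. Both totals are $\Theta^8$. The genus $g$ form of (2.2) is therefore

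$$
d\mu^{\rm pol}_{g,n}\;\mathsf H\,\mathsf G\prod_i\prod_{I=1}^N\Delta_{iI},\qquad
\mathsf H=\Theta^4\,\mathrm{Pf}A,\quad \mathsf G=\Theta^4\,\mathrm{Pf}\tilde A, \tag{4.4}
$$

with $\mathsf H$ in place of $\mathsf G$ for the original model.

**Modular weight:** *$\mathsf H$ and $\mathsf G$ are sections of $\mathsf h^8\psi$ and do not depend on the spin structure. At genus zero they reduce to ${\det}'H$ and ${\det}'G$, up to a constant.*

The map $\gamma\mapsto(\gamma u_i)$ gives the exact sequence

$$
0\to V^*\otimes W\to\mathrm{End}\,W\to\bigoplus_i(W\otimes K^{-1})_{\sigma_i}\to0. \tag{4.5}
$$

Together with (3.1) it yields $\mathsf d(V^*\otimes W)=\mathsf d(W)^4\,\mathsf h^8\psi$. The factor $\Theta^4$ cancels $\mathsf d(W)^4$, which gives the weight.

No homology basis and no square root of $K$ has been used. Twisting $K^{1/2}$ by a line bundle of order two is undone by twisting $E$. So all spin structures, even and odd, give the same family of bundles $W$.

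At genus zero, (4.5) presents $H^1(V^*\otimes W)$ as $(\mathbb C^n\otimes\mathbb C^2)/\mathfrak{gl}_2$. By (4.3) the off-diagonal blocks of $A$ are $H_{ij}\langle\,,\rangle$. The diagonal blocks are fixed by skewness and by the kernel $\mathfrak{gl}_2$, which gives (2.3). The Jacobian of $\gamma\mapsto(\gamma u_i,\gamma u_j)$ is $\langle u_iu_j\rangle^2$, so the Pfaffian on the quotient is ${\det}'H$. The same holds for $G$. ∎

The six extra dimensions each add weight $+1$, through the measure on their momentum zero modes in $H^0(K)$. The two constraint currents each add weight $-1$. The total is $8+8+6-2=20$, the weight that the measure requires. This is modular invariance at every genus, without a sum over spin structures.

### 4.3 Fewer than Four Particles

This subsection concerns the original model with unbroken supersymmetry. The result is the counterpart of the non-renormalization theorem of the superstring [20].

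**Vanishing:** *At every genus the integrand vanishes for $n\le3$ on each regular solution that has a non-null loop momentum. For every $n\ge4$ it is not identically zero.*

The product of the two $\rho$ correlators is $\Theta^4\det A$. The map $\gamma\mapsto\beta[\gamma]$ is, up to sign, the inverse of the connecting map of (4.2). So this product is the isomorphism of determinant lines induced by (4.2). It is therefore finite and nonzero on all regular solutions, including those with $H^0(W)\ne0$.

Each factor $\Theta\prod_i\Delta_{iI}$ is the Berezin integral that imposes $\bar\partial\eta_I=0$ on sections of $V$ with the values $(q_{iI},\chi_{iI})$ at the punctures. It vanishes exactly when there is a zero mode, that is, when $H^0(V(-D))\ne0$. By (2.6) this means $h^0(V)>n$.

If the four $\lambda_A$ are linearly independent, then $h^0(V)\ge4$, and the integrand vanishes for $n\le3$. Otherwise $c^AP_{AB}=0$ for some constant $c\ne0$, and all periods of $P$ are null. For $n\ge4$, the example at the end of section 2 has $h^0(V)=n$. ∎

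### 4.4 UV Finiteness

The reduced one-loop integrand of [1] is a forward limit of (2.2). It has two more legs, with momenta $k_\pm=\pm\Lambda L$. Here $L=e\wedge f$ is null in five dimensions, and its four-dimensional part $\ell$ has $\ell^2\ne0$. The polarized measure equals the CHY measure [7], so

$$
\mathcal J(\Lambda)=\frac1{\Lambda^2\ell^2}\int d^Nq_+\,d^N\chi_+\int d\mu^{\rm CHY}_{n+2}\;
\frac{\det H^{[+-]}_{[+-]}\,\det G^{[+-]}_{[+-]}}{\langle u_+u_-\rangle^4}\prod_{r,I}\Delta_{rI}. \tag{4.6}
$$

The conventions are those of the UV analysis in [1]. The overall kinematic and supermomentum constraints are stripped off, the rows and columns $\pm$ are removed, and the solutions have distinct punctures. The reference spinor drops out because $\Delta_i=0$ and $(q_i\chi_i)=0$.

In the forward limit, $(\epsilon_-,\xi_-)$ and $(q_-,\chi_-)$ arise from the data of leg $+$ by one constant matrix of determinant $-1$. Shifting $(\xi,\chi)$ by a multiple of $(\epsilon,q)$ only shifts $v$, and rescaling a polarization gives a constant factor. Put $t=1/\Lambda$ and

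$$
(\epsilon_+,\xi_+,q_+,\chi_+)=t^{-1/2}(e,f,\theta,\phi).
$$

Then only two cases need to be considered:

- *independent polarizations*, $(\epsilon_-,\xi_-,q_-,\chi_-)=t^{-1/2}(f,e,\phi,\theta)$;
- *parallel polarizations*, $(\epsilon_-,\xi_-,q_-,\chi_-)=t^{-1/2}(e,-f,\theta,-\phi)$, which is the choice made in [1].

Fix $\sigma_+=t$, $\sigma_-=0$ and $\sigma_n$. Then

$$
P=\frac{L\,d\sigma}{\sigma(\sigma-t)}+\sum_{i=1}^n\frac{k_i\,d\sigma}{\sigma-\sigma_i},\qquad
d\mu^{\rm CHY}_{n+2}=t^2\sigma_n^2(\sigma_n-t)^2\prod_{i<n}d\sigma_i\,\bar\delta\big(k_i\cdot P(\sigma_i)\big). \tag{4.7}
$$

The scattering equations are regular at $t=0$, where the node has become a cusp.

Let $a_i=L\cdot k_i$. For $S\subset\{1,\dots,n\}$ let $a_S$ and $k_S$ denote the sums over $S$. Three conditions on the kinematics are assumed.

- **(K1)** $a_S\ne0$ for $1\le|S|\le n-1$, and $k_S^2\ne0$ for $2\le|S|\le n-2$.
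- **(K2)** For every solution $x_i$ of the $n$-point tree scattering equations, the form $\sum_ia_i\,dx/(x-x_i)$ has only simple zeros.
- **(K3)** At $t=0$, $P$ has no zero on any solution.

Appendix A shows that they hold for generic kinematics, massless or massive.

**Falloff:** *Let $n\ge4$, assume (K1)–(K3), and let the external polarizations be generic. Then $\mathcal J(\Lambda)=\Lambda^{-p}F(1/\Lambda)$, where $F$ is holomorphic at $0$ and*

$$
p=2N\ \ \text{(independent polarizations)},\qquad p=N+4\ \ \text{(parallel polarizations)}. \tag{4.8}
$$

*The same holds with $H$ in place of $G$.*

By appendix A there are finitely many solutions at $t=0$. Their $\sigma_i$ are distinct, finite and nonzero, and every solution at small $t$ is close to one of them. Let $Z$ be the germ, at one of them, of the analytic space that the scattering equations cut out in the variables $(\sigma_i,t)$. It need not be reduced. Below, *regular* means holomorphic on $Z$, and $O(t)$ means $t$ times a regular quantity.

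The first task is to show that the spinor fields are regular. The expression $\sigma(\sigma-t)P^2/d\sigma$ is a one-form with simple poles at the $\sigma_i$ only. Its residues are multiples of the scattering equations, so $P^2=0$ on $Z$. By (K3), $P$ defines a bundle $V$ of degree $n$ on $\mathbb P^1\times Z$.

Near $\sigma=0$ one has $\sigma(\sigma-t)P/d\sigma\equiv e\wedge f$ modulo $\sigma(\sigma-t)$. So $e,f$ form a frame of $V^*$ along this divisor. In addition to the conditions (2.5) at the $\sigma_i$, impose

$$
\begin{aligned}
W_{\rm ind}:&\quad e(s)\equiv0 \bmod (\sigma-t),\qquad f(s)\equiv0\bmod\sigma,\\
W_{\rm par}:&\quad e(s)\equiv0\bmod\sigma(\sigma-t).
\end{aligned}
$$

Both are vector bundles on $\mathbb P^1\times Z$ with determinant $K$. For $t\ne0$ they are the bundles of section 2.

At $t=0$ one has $V=\mathcal O(b)\oplus\mathcal O(n-b)$ with $0\le b\le n$. If $b$ were $0$ or $n$, all planes of $P$ would share a vector and all $k_i\cdot k_j$ would vanish, contrary to (K1). Hence $H^0(V(-D))=0$, where $D$ consists of the external punctures.

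Now apply the statement on generic polarizations to the subsheaf of $V$ defined by the conditions at $\sigma=0$ alone. It shows that neither $W_{\rm ind}$ nor $W_{\rm par}$ has a section at $t=0$. Both are therefore isomorphic to $\mathcal O(-1)^2$ over all of $Z$.

In a unimodular frame of this bundle the coefficients of $\lambda$ are regular. So are the external $u_i$ and $v_i$, and $u_i\ne0$. Write $\lambda^{\rm ext}$ and $\eta^{\rm ext}$ for the terms of $\lambda$ and $\eta$ with poles at external punctures.

**Independent polarizations:** With regular $w_\pm$,

$$
\lambda=\frac{w_+e}{\sigma-t}+\frac{w_-f}{\sigma}+\lambda^{\rm ext},\qquad u_\pm=t^{1/2}w_\pm .
$$

Put $c=\langle w_+w_-\rangle-1$. The equations (2.1) for the legs $\pm$ become

$$
cf-v_+e=-t\,\langle w_+\lambda^{\rm ext}(t)\rangle,\qquad
ce-v_-f=-t\,\langle w_-\lambda^{\rm ext}(0)\rangle .
$$

Since $e$ and $f$ are linearly independent, $c$ and $v_\pm$ are $O(t)$. It follows that

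$$
\begin{aligned}
t^{1/2}\Delta_+&=c\phi-v_+\theta+t\,\langle w_+\eta^{\rm ext}(t)\rangle=O(t),\\
t^{1/2}\Delta_-&=c\theta-v_-\phi+t\,\langle w_-\eta^{\rm ext}(0)\rangle=O(t).
\end{aligned}
$$

So $\Delta_{+I}\Delta_{-I}=O(t)$ for each $I$. Also $\langle u_+u_-\rangle=t(1+c)$.

**Parallel polarizations:** With $w(\sigma)=w_0+w_1\sigma$ regular and $w_0\ne0$,

$$
\lambda=\frac{w(\sigma)\,e}{\sigma(\sigma-t)}+\lambda^{\rm ext},\qquad u_+=t^{-1/2}w(t),\qquad u_-=-t^{-1/2}w(0).
$$

Then $\langle u_+u_-\rangle=\langle w_0w_1\rangle$. This is nonzero at $t=0$. Otherwise $w_0/\sigma^2$ would be a local section of $V$, and $w_0/\sigma$ would be a global section of $W_{\rm ind}$.

Put $c_\pm=U_{+-}-v_\pm$. The equations for the legs $\pm$ become

$$
c_+e=f-\langle w(t)\lambda^{\rm ext}(t)\rangle,\qquad c_-e=-f+\langle w(0)\lambda^{\rm ext}(0)\rangle .
$$

So $c_+$ is regular and $c_++c_-=O(t)$. Consequently

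$$
\begin{aligned}
t^{1/2}\Delta_+&=c_+\theta-\phi+\langle w(t)\eta^{\rm ext}(t)\rangle,\\
t^{1/2}(\Delta_++\Delta_-)&=(c_++c_-)\theta+\langle w\,\eta^{\rm ext}\rangle\big|_{\sigma=0}^{\sigma=t}=O(t).
\end{aligned}
$$

Hence $\Delta_{+I}\Delta_{-I}=\Delta_{+I}(\Delta_{+I}+\Delta_{-I})$ is regular.

In both cases $\eta$ is obtained from $\lambda$ by replacing $(e,f,\epsilon_i)$ with $(\theta,\phi,q_i)$. So the external $\Delta_i$ and all entries of the two $n\times n$ minors in (4.6) are regular. The Berezin measure is $d^Nq_+\,d^N\chi_+=t^N\,d^N\theta\,d^N\phi$. The powers of $t$ are collected in the table.

| Factor | Independent | Parallel |
|---|---|---|
| propagator | $2$ | $2$ |
| CHY measure | $2$ | $2$ |
| $\langle u_+u_-\rangle^{-4}$ | $-4$ | $0$ |
| Berezin measure | $N$ | $N$ |
| $\prod_I\Delta_{+I}\Delta_{-I}$ | $N$ | $0$ |
| total $p$ | $2N$ | $N+4$ |

What remains is regular, so it extends to a holomorphic function $\Phi(\sigma_i,t)$ near the limiting solution. By continuity of residues [21, chapter 5], the nearby solutions together contribute

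$$
\frac{t^p}{(2\pi i)^{n-1}}\oint\frac{\Phi\;d\sigma_1\cdots d\sigma_{n-1}}{\prod_{i<n}k_i\cdot P(\sigma_i)} \tag{4.9}
$$

on a fixed cycle around that solution. The integral is holomorphic in $t$, even if the solution is degenerate. Summing over the finitely many limiting solutions proves (4.8). ∎

The integrals in (4.9) at $t=0$ give the coefficient $F(0)$ as a sum of residues on the cuspidal curve.

The estimate in [1] combines $u_\pm\sim\Lambda^{-1/2}$, which holds for independent polarizations, with a degeneracy that holds for parallel ones. It also assigns no suppression to the Grassmann integration. The table shows that this integration is what takes the falloff beyond $\Lambda^{-4}$.

In summary, the extended model falls off at least as $\Lambda^{-12}$ with the polarizations of [1], and at least as $\Lambda^{-16}$ with independent ones. For $N=4$ both choices give $\Lambda^{-8}$, with either $G$ or $H$. This agrees with the box power counting of maximal supergravity.

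## 5 Summary and Outlook

The $\Lambda^{-8}$ behavior conjectured in [1] holds at all multiplicities, and the extended model does better by at least four powers. As in [1], this is a statement about the integrand along generic rays in loop momentum space.

Including the moduli of the little group bundle extends the equivalence theorem of [7] from genus zero to all genera. It supplies the right number of conditions on moduli space and removes the distinction between even and odd spin structures. The reduced determinants become modular forms of weight eight that are exactly independent of the PCOs. In the original model, integrands with fewer than four particles vanish at every genus.

Several points are not settled here. UV finiteness beyond one loop is not proved. The higher-genus results concern integrands on smooth surfaces and regular solutions. Neither the integration cycle nor the degeneration of (4.4) to forward limits has been analyzed, and (4.6) is taken from [1] as the definition of the one-loop integrand. Finally, the two constraint currents of the extended model have the same bosonic part. Subsections 4.1 and 4.2 hold on their common zero locus, but they do not define the product of the two delta functions.

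## A Solutions at Large Loop Momentum

In the coordinate $y=1/\sigma$, with $s_{ij}=k_i\cdot k_j$ and $y_{ij}=y_i-y_j$,

$$
P=-\frac{L\,dy}{1-ty}+\sum_i\frac{k_i\,dy}{y-y_i},\qquad
E_i=-\frac{a_i}{1-ty_i}+\sum_{j\ne i}\frac{s_{ij}}{y_{ij}}=0. \tag{A.1}
$$

The value of $y_n$ is fixed. The identity $\sum_i(1-ty_i)E_i=0$ makes the last equation redundant.

**Compactness:** *Assume (K1) and (K2). Every sequence of solutions with $t\to0$, where $t=0$ is allowed, has a subsequence that converges to a solution at $t=0$ with finite and distinct $y_i$.*

Pass to a subsequence along which every $y_i$ converges in $\mathbb P^1$.

1. Let $S$ be the set of indices with a finite limit. It contains $n$. Summing $(1-ty_i)E_i$ over $S$ gives
$$
a_S=-\frac t2\,k_S^2+\sum_{i\in S,\ j\notin S}\frac{s_{ij}(1-ty_i)}{y_{ij}}\ \longrightarrow\ 0 .
$$
By (K1), $S$ contains all indices.

2. Let $S$ be a maximal set of at least two indices with a common limit, and let $i_0\in S$. Then $\sum_{i\in S}(y_i-y_{i_0})E_i\to k_S^2/2$. So $k_S^2=0$, and (K1) gives $|S|\ge n-1$. If $|S|=n-1$, the equation of the remaining index $r$ tends to $a_r=0$, because $\sum_js_{rj}=0$. This contradicts (K1).

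3. Suppose $|S|=n$. Write $y_i=y_n+\delta x_i$ with $\delta\to0$ and $\max|x_i|=1$, and pass to a subsequence along which the $x_i$ converge. For every polynomial $\varphi$ of degree at most two, momentum conservation gives $\sum_{i\ne j}\varphi(y_i)s_{ij}/y_{ij}=0$. Hence $\sum_ia_i\varphi(y_i)/(1-ty_i)=0$. Taking for $\varphi$ the powers of $(y-y_n)/\delta$ yields, in the limit,
$$
\sum_ia_i=\sum_ia_ix_i=\sum_ia_ix_i^2=0. \tag{A.2}
$$
Moreover $\sum_js_{ij}/x_{ij}=O(\delta)$. The limits $x_i$ are not all equal, so by the argument of step 2 a cluster among them would have exactly $n-1$ members. If it sat at $x_*$, then $\sum_ia_ix_i=a_r(x_r-x_*)\ne0$, contrary to (A.2). So the limits are distinct and solve the tree equations. By (A.2) the form $\sum_ia_i\,dx/(x-x_i)$ has a multiple zero at infinity, which contradicts (K2). ∎

The solutions at $t=0$ thus form a compact subvariety of an affine variety, so they are finite in number. Their equations are translation invariant in $y$. Hence $y_n$ can be chosen so that no limiting $y_i$ vanishes, as was used in subsection 4.4.

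**Genericity:** *Conditions (K1)–(K3) hold for generic massless and for generic massive kinematics.*

Condition (K1) is clearly generic. With three punctures fixed, a cluster has at most $n-2$ members. So under (K1) the argument of step 2 also shows that the tree solutions form a compact, hence finite, set.

Take massless external momenta first. The fifth component of $P$ at $t=0$ is then $-L_5\,dy$, and $L_5\ne0$ because $\ell^2\ne0$. This gives (K3).

The numerator of the tree-level form $P_{\rm tree}$ is a product of two spinor-valued polynomials of total degree $n-2$. Together with the punctures, it depends on $3n-4$ parameters. If $P_{\rm tree}$ has a zero, there are only $3n-5$, fewer than the dimension of the massless kinematic space. So for generic momenta no tree solution has a zero. By Bertini's theorem $\ell\cdot P_{\rm tree}$ then has simple zeros for generic $\ell$, which is (K2).

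The compactness arguments are unchanged if the kinematics also varies along the sequence and converges. So (K1)–(K3) together define an open set. They are algebraic conditions and are satisfied at massless points, so they also hold for generic masses. ∎
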